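\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[letterpaper]{geometry}
\usepackage[breaklinks=true]{hyperref}

\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\T}{\mathcal T}
\newcommand{\Cyc}{\mathcal C}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\begin{document}

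\title[Blowups of transversal matroids and the half-plane property]{Blowups
of transversal matroids:\\ the half-plane property and a conjecture of
Choe, Oxley, Sokal, and Wagner}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A matroid has the half-plane property if its basis generating polynomial
is real-stable. In 2002, Choe, Oxley, Sokal, and Wagner conjectured that
all transversal matroids of rank three have this property. We disprove
the conjecture with a matroid on $13$ elements.

We then study, in every rank, how the property depends on the number of
elements of each type in a presentation, and prove three more results:
(a)~We find the exact threshold at which it is lost for two families,
each of which contains infinitely many counterexamples of rank three.
(b)~We classify the presentations all of whose blowups have the
half-plane property. These are the ones for which each component of the
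incidence graph is a tree or a hexagon, and it suffices to test a single
blowup.
(c)~We determine the best possible correction to the conjecture: in rank
three the half-plane must be replaced by a sector of aperture $5\pi/6$.
\end{abstract}

\maketitle
\tableofcontents

\section{Transversal matroids, their blowups, and the half-plane
property}

This paper concerns the zeros of the polynomial that enumerates the
transversals of a set system. Our main goal is to settle a conjecture on
these zeros from the paper that introduced the half-plane property of
matroids.

\subsection{Motivations}

Let $\HH := \{ z \in \C : \Im z > 0 \}$. A polynomial is \emph{stable} if
it has no zero with all coordinates in $\HH$, and \emph{real-stable} if in
addition its coefficients are real. A matroid $M$ on a finite set $E$ has
the \emph{half-plane property} if its basis generating polynomial
\[
h_M(\bz) := \sum_{B \text{ a basis of } M} \ \prod_{e \in B} z_e
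\]
is stable. (As $h_M$ is homogeneous, any open half-plane with $0$ on its
boundary gives the same notion.) The property was introduced by Choe,
Oxley, Sokal, and Wagner \cite{COSW}, who abstracted it from the theory of
electrical networks. It has since become important for at least two
reasons:
\begin{itemize}
\item In probability, it says that a uniformly random basis is
\emph{strongly Rayleigh}, which entails negative association and several
stronger forms of negative dependence \cite{BBL}.

\item In real algebraic geometry, it supplies hyperbolic polynomials with
unexpected behavior, such as Br\"and\'en's obstructions to determinantal
representability \cite{Branden2}.
\end{itemize}

Two of the main sources of examples in \cite{COSW} are determinants and
permanents. The first yields all regular matroids. The second yields
certain transversal matroids, called \emph{nice}. For transversal matroids
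that are not nice, numerical experiments led to the following.

\begin{conjecture}[{Choe--Oxley--Sokal--Wagner,
\cite[Conjecture 13.16]{COSW}}]\label{Conj}
Every transversal matroid of rank three has the half-plane property.
\end{conjecture}

The same authors asked if the restriction on the rank can be dropped
\cite[Question 13.17]{COSW}. Choe and Wagner \cite{CW} showed that it
cannot, by exhibiting a transversal matroid of rank four that is not
\emph{Rayleigh}: two of its elements are positively correlated for some
positive weights. Alexandersson and Jal \cite{AJ} later found a lattice
path matroid, of higher rank, without the half-plane property. On the
other hand, all matroids of rank at most two have the property
\cite{COSW}. Thus three is the only rank left undecided.

In this rank the evidence has been positive. Wagner \cite{Wagner1} proved
that all rank-three matroids are Rayleigh, so the argument of \cite{CW} is
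unavailable. Wagner and Wei \cite{WW} verified the half-plane property for
the seven-element matroids left open in \cite{COSW}; see Kummer and Sert
\cite{KS} for the classification on eight elements. The conjecture was
restated as an open problem by Tewari \cite[Conjecture 34]{Tewari} in
2024.

To describe our results, we record a presentation by the types of its
elements and their multiplicities. Write $[r] := \{ 1, \dots, r \}$.

\begin{definition}\label{Dblowup}
A \emph{pattern} is a finite nonempty set $\T$ of distinct finite nonempty
sets, called \emph{types}. Its \emph{points} are the elements of $R(\T)
:= \bigcup_{T \in \T} T$.

Given $\bn = (n_T)_{T \in \T} \in \Z_{>0}^\T$, the \emph{blowup} $\T[\bn]$
is the matroid with $n_T$ elements of type $T$ for each $T \in \T$, in
which a set of elements is independent if they can be sent to distinct
points, each element going to a point of its own type.
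\end{definition}

The blowups of patterns are exactly the loopless transversal matroids, and
those of rank $r$ arise from patterns with $r$ points (see \cite{Oxley}).
When $r=3$ we abbreviate types as $1$, $12$, $123$, and so on.
Geometrically, the elements of these three types lie at a vertex, freely
on a side, and freely in the interior of a triangle, respectively.

\subsection{The counterexample; exact thresholds}

\begin{utheorem}\label{Tcounter}
Conjecture~\ref{Conj} is false. Let $X,Y,Z$ be disjoint sets of size four
and let $p$ be a thirteenth element. Then the rank-three transversal
matroid with presentation
\[
(Y \cup Z \cup \{ p \}, \quad X \cup Y, \quad X \cup Z)
\]
does not have the half-plane property.
\end{utheorem}

This matroid consists of two five-point lines through $p$ and a disjoint
four-point line. Verifying Theorem~\ref{Tcounter} takes only a few lines.
The next result locates the example in a family, and shows that it lies
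just beyond a threshold. For $r \geq 3$, define the \emph{cycle pattern}
\[
\Cyc_r := \{ \{1,2\}, \{2,3\}, \dots, \{r-1,r\}, \{r,1\} \}.
\]

\begin{utheorem}\label{Tthreshold}
Fix an integer $r \geq 3$.
\begin{enumerate}
\item Let $\T$ consist of $\Cyc_r$ and at least one of the singletons
$\{1\}, \dots, \{r\}$. Given $\bn \in \Z_{>0}^\T$, let $k_1, \dots, k_r$ be
the multiplicities of the types in $\Cyc_r$. Then $\T[\bn]$ has the
half-plane property if and only if
\begin{equation}\label{Ecycle}
\prod_{i=1}^r \frac{k_i+1}{2k_i} \geq \frac14.
\end{equation}

\item Let $\T = \{ [2], [r] \}$, with respective multiplicities $k \geq 2$
and $m \geq r$. Then $\T[(k,m)]$ has the half-plane property if and only
if
\begin{equation}\label{Eline}
\frac{k}{k-1} \cdot \frac{r}{r-1} \cdot \frac{m-r+2}{m-r+1} \geq 2.
\end{equation}
For $r=3$ this reads: $(k-4)(m-5) \leq 12$.
\end{enumerate}
\end{utheorem}

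Theorem~\ref{Tcounter} is the case $r=3$, $k_1=k_2=k_3=4$ of part~(1),
where the product in \eqref{Ecycle} is $125/512$. Part~(2) provides
counterexamples of an even simpler shape, such as an eight-point line
together with nine free points in the plane.

\subsection{Which patterns survive all blowups?}

The half-plane property is preserved by deleting elements. So once it
fails for one blowup of a pattern, it fails for all larger ones, and one
is led to ask for which patterns it never fails. We answer this in every
rank. The \emph{incidence graph} $\Gamma(\T)$ is the bipartite graph on
$R(\T) \sqcup \T$ that joins each type to its points.

\begin{utheorem}\label{Tclassify}
The following are equivalent for a pattern $\T$.
\begin{enumerate}
\item Every blowup $\T[\bn]$ has the half-plane property.

\item The blowup with $n_T = |T| + 6$ for all $T \in \T$ has the
half-plane property.

\item Every connected component of $\Gamma(\T)$ is a tree or a cycle of
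length six.

\item The polynomial
\[
f_\T(\bx) := \sum_{\kappa \in J(\T)} \ \prod_{T \in \T}
\frac{x_T^{\kappa_T}}{\kappa_T!}
\]
is real-stable, where $J(\T)$ is the set of exponent vectors occurring in
$\prod_{i \in R(\T)} \sum_{T \ni i} x_T$.
\end{enumerate}
Moreover, the constant $6$ in {\rm (2)} cannot be replaced by $5$.
\end{utheorem}

The patterns in~(3) are within reach of the constructions in \cite{COSW}:
for instance, the hexagon $\Gamma(\Cyc_3)$ yields nice transversal
matroids. The new assertion is that there are no others.

Theorems~\ref{Tthreshold} and~\ref{Tclassify} decide all rank-three
presentations with no element of type $123$. They also show that failure
is the typical behavior.

\begin{corollary}\label{Crank3}\hfill
\begin{enumerate}
\item Let $\T$ be a pattern with $R(\T) = [3]$ and $123 \notin \T$. Then
$\T[\bn]$ fails to have the half-plane property if and only if $\T$
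properly contains $\Cyc_3$ and
\[
\Big( 1 + \frac{1}{n_{12}} \Big) \Big( 1 + \frac{1}{n_{13}} \Big)
\Big( 1 + \frac{1}{n_{23}} \Big) < 2.
\]

\item Fix $r \geq 3$, and choose $r$ subsets of $[n]$ independently and
uniformly at random. The probability that the transversal matroid they
present has the half-plane property tends to $0$ exponentially fast as $n
\to \infty$.
\end{enumerate}
\end{corollary}

\subsection{The largest zero-free sector}

Our last result determines how much of Conjecture~\ref{Conj} can be saved.
For $0 < \theta \leq \pi$, let
\[
S_\theta := \{ z \in \C \setminus \{ 0 \} : |\arg z| < \theta/2 \}.
\]
Polynomials that do not vanish on products of such sectors were studied,
under the name \emph{sector-stable}, by Alimohammadi, Anari, Shiragur, and
Vuong \cite{AASV}. The half-plane property is the case $\theta = \pi$.

\begin{utheorem}\label{Tsector}
The following are equivalent for $0 < \theta \leq \pi$.
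\begin{enumerate}
\item For every matroid $M$ of rank three, $h_M$ has no zero with all
coordinates in $S_\theta$.

\item The same holds for every transversal matroid of rank three.

\item $\theta \leq 5\pi/6$.
\end{enumerate}
\end{utheorem}

Thus, by this measure, transversal matroids of rank three are no better
behaved than arbitrary matroids of rank three.

\subsection*{Organization of the paper}

Section~\ref{Sreduce} passes from a blowup to a polynomial with one
variable per type, and proves Theorem~\ref{Tcounter}. In
Section~\ref{Sthreshold} we prove Theorem~\ref{Tthreshold}; for cycles,
the polynomial is expressed through the trace of a M\"obius transformation
whose determinant is the left side of \eqref{Ecycle}.
Section~\ref{Sclassify} proves Theorem~\ref{Tclassify} and
Corollary~\ref{Crank3} by reducing every bad pattern to one of three small
ones. Section~\ref{Ssector} proves Theorem~\ref{Tsector}.

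\section{Algebraic preliminaries: one variable per type}\label{Sreduce}

We first list the known facts about stability that are needed. See
\cite{COSW} and the survey \cite{Wagner2} for the first three parts below.
The third is a consequence of the Grace--Walsh--Szeg\H{o} theorem. The
fourth is a special case of the theorem of Borcea and Br\"and\'en
\cite[Theorem 1.1]{BB} that an operator with a stable symbol preserves
stability.

\begin{theorem}[\cite{BB,COSW,Wagner2}]\label{Tfacts}\hfill
\begin{enumerate}
\item Each of the following operations sends a stable polynomial to a
stable polynomial or to zero: differentiating in a variable; setting a
variable equal to a real number; rescaling a variable by a positive
number; replacing a variable by a sum of new variables.

\item The half-plane property is inherited by minors.

\item Suppose a multi-affine polynomial is symmetric in each block of a
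partition of its variables. Then it is stable if and only if the
polynomial obtained by identifying the variables within each block is
stable.

\item Suppose $\gamma_0 > 0$ and $\gamma_1, \dots, \gamma_d \geq 0$, and
that $\sum_{j=0}^d \binom dj \gamma_j t^j$ has only real roots. If
$\sum_{j=0}^d x^j g_j(\mathbf y)$ is stable, then $\sum_{j=0}^d \gamma_j
x^j g_j(\mathbf y)$ is stable or zero.
\end{enumerate}
\end{theorem}

We will use part~(4) for two sequences, with $d$ arbitrary. One is
$\gamma_j = 1/j!$, for which the test polynomial is the Laguerre
polynomial $L_d(-t)$. The other is $(1,1,0,\dots,0)$, for which it is
$1+dt$. Note also that a real polynomial in one variable with a non-real
root has a root in $\HH$, so is not stable.

\begin{definition}
An \emph{assignment} of a pattern $\T$ is a map $\sigma : R(\T) \to \T$
with $i \in \sigma(i)$ for every point $i$. Its \emph{content} is the
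vector $(|\sigma^{-1}(T)|)_{T \in \T}$. Thus the set $J(\T)$ in
Theorem~\ref{Tclassify} is the set of contents of assignments.

For any finite set $J \subseteq \Z_{\geq 0}^\T$ and any $\bn \in
\Z_{\geq 0}^\T$, put
\[
q_{J,\bn}(\bx) := \sum_{\kappa \in J} \ \prod_{T \in \T}
\binom{n_T}{\kappa_T} x_T^{\kappa_T},
\]
and write $q_{\T,\bn} := q_{J(\T),\bn}$.
\end{definition}

Below, $\be_T$ denotes a standard basis vector and $e_j$ the $j$th
elementary symmetric polynomial. The list of variables attached to the
elements of type $T$ is denoted by $\bz_T$.

\begin{lemma}\label{Lreduce}
Let $\T$ be a pattern and $\bn \in \Z_{>0}^\T$.
\begin{enumerate}
\item Suppose $\T[\bn]$ has rank $|R(\T)|$, as is the case if $n_T \geq
|T|$ for all $T$. Then
\begin{equation}\label{Ebasis}
h_{\T[\bn]}(\bz) = \sum_{\kappa \in J(\T)} \ \prod_{T \in \T}
e_{\kappa_T}(\bz_T),
\end{equation}
and $\T[\bn]$ has the half-plane property if and only if $q_{\T,\bn}$ is
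stable.

\item Let $J/T := \{ \kappa - \be_T : \kappa \in J,\ \kappa_T \geq 1 \}$.
Then $\partial_{x_T} q_{J,\bn} = n_T \, q_{J/T,\, \bn - \be_T}$.
\end{enumerate}
\end{lemma}

\begin{proof}\hfill
\begin{enumerate}
\item A set with $\kappa_T$ elements of type $T$ is a basis if and only if
it can be matched bijectively onto $R(\T)$, and this says that some
assignment has content $\kappa$. Hence \eqref{Ebasis} holds. Identifying
the variables in each list $\bz_T$ gives $q_{\T,\bn}$, so
Theorem~\ref{Tfacts}(3) applies.

\item Use the identity $j \binom nj = n \binom{n-1}{j-1}$. \qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tcounter}]
The elements of $X,Y,Z$ have types $23, 12, 13$ respectively, and $p$ has
type $1$. A three-element set is a basis unless it lies in $X$, in $Y \cup
\{p\}$, or in $Z \cup \{p\}$. Attaching the variables $x,y,z,a$ to the
four types, we obtain
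\begin{align*}
q(x,y,z,a) = &\ 24 \big( x^2 (y+z) + y^2 (x+z) + z^2 (x+y) \big) + 64 xyz\\
&\ + a \big( 6x^2 + 16 (xy + xz + yz) \big).
\end{align*}
Therefore
\[
q(x,1,1,-5/2) = 33 x^2 + 32 x + 8,
\]
which has discriminant $-32$. By Theorem~\ref{Tfacts}(1), $q$ is not
stable, and Lemma~\ref{Lreduce}(1) finishes the proof.
\end{proof}

\section{Real-stability: transfer matrices and exact
thresholds}\label{Sthreshold}

For a cycle pattern, we compute $q_{\T,\bn}$ by the standard
transfer-matrix method. Keep the notation of Theorem~\ref{Tthreshold}(1),
with $k_i$ the multiplicity of $T_i := \{ i, i+1 \}$ and indices taken
modulo $r$. Define
\[
\rho_i := \frac{1}{k_i^2} \binom{k_i}{2} = \frac{k_i-1}{2k_i} \in
[0,1/2), \qquad \delta := \prod_{i=1}^r (1-\rho_i).
\]
Then $\delta$ is the left side of \eqref{Ecycle}. Also define
\[
M_i(x) := \begin{pmatrix} 1 & \rho_i x \\ 1/x & 1 \end{pmatrix}, \qquad
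V(a) := \begin{pmatrix} 1 & a \\ 0 & 1 \end{pmatrix}.
\]

\begin{lemma}\label{Ltrace}
In $q_{\T,\bn}$, substitute $x_i/k_i$ for the variable of $T_i$, and
$a_i/n_{\{i\}}$ for the variable of $\{i\}$ if $\{i\} \in \T$. Set $a_i :=
0$ if $\{i\} \notin \T$. The resulting polynomial is
\begin{equation}\label{Etrace}
g = x_1 \cdots x_r \, (\tr N - 1), \quad \text{where} \quad
N := V(a_1) M_1(x_1) \cdots V(a_r) M_r(x_r).
\end{equation}
Moreover, $\det N = \delta$.
\end{lemma}

\begin{proof}
Give each assignment the weight of the term indexed by its content. Thus
$T_i$ contributes $1$, $x_i$, or $\rho_i x_i^2$ according as it receives
no point, one point, or two points, and $\{i\}$ contributes $1$ or $a_i$.
Visit the types in the cyclic order $\{1\}, T_1, \{2\}, T_2, \dots$. Two
consecutive types share one point. Say that the state between them is $1$
if this point is assigned to a type still ahead, and $2$ if it is assigned
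to a type just passed. The weights of the transitions across $T_i$ and
across $\{i\}$ are then the entries of
\[
\begin{pmatrix} x_i & \rho_i x_i^2 \\ 1 & x_i \end{pmatrix} = x_i M_i(x_i)
\qquad \text{and} \qquad V(a_i),
\]
respectively. Hence $x_1 \cdots x_r \tr N$ is the total weight of all
assignments.

Now view assignments as sets of edges of $\Gamma(\T)$. If two distinct
assignments have the same content, their symmetric difference is nonempty
and has even degree at every vertex. It is therefore the unique cycle of
$\Gamma(\T)$, and the two assignments are $i \mapsto T_i$ and $i \mapsto
T_{i-1}$. So only the term $x_1 \cdots x_r$ has been counted twice, which
proves \eqref{Etrace}. Finally, $\det M_i(x) = 1 - \rho_i$ and $\det V(a)
= 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tthreshold}]
Both matroids have rank $r$, so Lemma~\ref{Lreduce}(1) applies to them.

We start with~(1), where it must be shown that $g$ is stable if and only
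if $\delta \geq 1/4$. First suppose $\delta \geq 1/4$, and let all
variables of $g$ take values in $\HH$. As a M\"obius transformation,
$M_i(x)$ is
\[
\zeta \ \longmapsto \ \frac{x (\zeta + \rho_i x)}{\zeta + x} = \rho_i x +
\frac{1 - \rho_i}{\zeta^{-1} + x^{-1}}.
\]
For $x \in \HH$, this maps the closed disk $\overline{\HH} := \HH \cup \R
\cup \{ \infty \}$ of the Riemann sphere into $\HH \cup \R$. Each $V(a_i)$
is a translation by $a_i \in \HH \cup \{0\}$, and at least one $a_i$ lies
in $\HH$. Hence $N$ maps $\overline{\HH}$ onto a compact subset of $\HH$.
By Brouwer's theorem $N$ has a fixed point in $\HH$, and by the Schwarz
lemma its derivative there has modulus less than $1$. This derivative is
the ratio of the two eigenvalues of $N$, which thus have different moduli.
However, if $g$ vanished, then these eigenvalues would be the roots of
$\lambda^2 - \lambda + \delta$, and these have equal moduli since $\delta
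\geq 1/4$. So $g$ is stable.

Conversely, suppose $\delta < 1/4$. We use the operations in
Theorem~\ref{Tfacts}(1) to turn $g$ into a real quadratic with negative
discriminant. Assume by symmetry that $\{1\} \in \T$. Write $a := a_1$ and
set the other $a_i$ to zero. If $\rho_i = 0$, then differentiating in
$x_i$ replaces $x_i M_i(x_i)$ by the identity matrix, and so removes the
index $i$ from \eqref{Etrace} without changing $\delta$. After doing this
for all such $i$ and renumbering, we are left with
\[
x_1 \cdots x_s \big( \tr (M_1(x_1) \cdots M_s(x_s) V(a)) - 1 \big),
\qquad \rho_1, \dots, \rho_s \in (0,1/2).
\]
Here $s \geq 3$, since each factor of $\delta$ exceeds $1/2$. Put
\[
u := \frac{1}{2(1-\rho_1)} < 1, \qquad P := M_3(x_3) \cdots M_s(x_s).
\]
For positive $x_3, \dots, x_s$ we have $P_{11} \geq 1$ and $P_{21} > 0$.
We claim these values can be chosen so that also
\begin{equation}\label{Egeneric}
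(1 - \rho_2) P_{11} \neq u.
\end{equation}
If $s \geq 4$, then $P_{11} \geq \rho_3 x_3/x_4$, and we take $x_3/x_4$
large. If $s=3$, then $P_{11} = 1$, and equality in \eqref{Egeneric} would
give $\delta = (1-\rho_3)/2 > 1/4$. This proves the claim.

Next set $x_2 := (u - P_{11})/(\rho_2 P_{21}) < 0$. Then
\[
(M_2(x_2) P)_{11} = u, \qquad
(M_2(x_2) P)_{21} = \frac{u - (1-\rho_2) P_{11}}{\rho_2 x_2} \neq 0.
\]
Right multiplication by $V(a)$ adds $a$ times the first column to the
second. So there is a real $a$ for which $W := M_2(x_2) P V(a)$ satisfies
$W_{11} = W_{22} = u$. Since $\det W = \delta/(1-\rho_1) = 2u\delta$, we
have $W_{12} W_{21} = u^2 - 2u\delta$. Up to the nonzero constant $x_2
\cdots x_s$, our polynomial has become
\[
x_1 \big( \tr (M_1(x_1) W) - 1 \big) = \rho_1 W_{21} x_1^2 + (2u-1) x_1 +
W_{12}.
\]
Using $2u - 1 = 2u\rho_1$ and $2u(1-\rho_1) = 1$, its discriminant is
\[
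4u^2 \rho_1^2 - 4 \rho_1 (u^2 - 2u\delta) = 2u \rho_1 (4\delta - 1) < 0.
\]
Hence $g$ is not stable, and (1) is proved.

For~(2), the contents are $(0,r)$, $(1,r-1)$, and $(2,r-2)$, so that
\begin{equation}\label{Equad}
q_{\T,(k,m)}(x,w) = w^{r-2} \left( \binom mr w^2 + k \binom{m}{r-1} xw +
\binom k2 \binom{m}{r-2} x^2 \right).
\end{equation}
If the quadratic factor has negative discriminant, setting $w=1$ shows
that \eqref{Equad} is not stable. Otherwise it is a product of linear
forms with non-negative coefficients, hence is stable. Finally,
\[
\binom{m}{r-1}^2 = \frac{r (m-r+2)}{(r-1)(m-r+1)} \binom mr
\binom{m}{r-2},
\]
so the discriminant is non-negative exactly when \eqref{Eline} holds. For
$r=3$ the condition is $3k(m-1) \geq 4(k-1)(m-2)$, which rearranges to
$(k-4)(m-5) \leq 12$.
\end{proof}

\begin{remark}
The singleton in Theorem~\ref{Tthreshold}(1) cannot be omitted. By
Theorem~\ref{Tclassify}, every blowup of $\Cyc_3$ has the half-plane
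property, whatever the value of $\delta$.
\end{remark}

\section{Combinatorics: trees and hexagons}\label{Sclassify}

In this section we prove Theorem~\ref{Tclassify}. Call a pattern $\T$
\emph{good} if it satisfies assertion~(2) of that theorem. By
Lemma~\ref{Lreduce}(1), this is equivalent to the stability of
\[
Q_\T := q_{\T,\bn}, \qquad \text{where } n_T = |T| + 6 \text{ for all } T
\in \T.
\]
There are two simple ways to shrink a good pattern.

\begin{lemma}\label{Lprune}
Let $\T$ be a good pattern.
\begin{enumerate}
\item Every nonempty subset of $\T$ is good.

\item Suppose the point $i$ lies in only one type $T$, and $T \setminus
\{i\}$ is nonempty and not in $\T$. Then the pattern $\T'$ obtained by
replacing $T$ with $T \setminus \{i\}$ is good.
\end{enumerate}
\end{lemma}

We refer to the operation in~(2) as \emph{pruning} the point $i$.

\begin{proof}
Discarding a type amounts to deleting the elements of that type, so (1)
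follows from Theorem~\ref{Tfacts}(2). In~(2), every assignment sends $i$
to $T$, whence $J(\T)/T = J(\T')$. By Lemma~\ref{Lreduce}(2),
$\partial_{x_T} Q_\T = (|T|+6) Q_{\T'}$, and so $Q_{\T'}$ is stable.
\end{proof}

The next lemma collects the obstructions.

\begin{lemma}\label{Lbad}
None of the following patterns is good.
\begin{enumerate}
\item $\{ T, U \}$, where $T \neq U$ and $|T \cap U| \geq 2$.
\item $\Cyc_\ell \cup \{ \{1\} \}$, where $\ell \geq 3$.
\item $\Cyc_\ell$, where $\ell \geq 4$.
\item $\{ \{1,2,4\}, \{2,3\}, \{1,3\} \}$.
\end{enumerate}
\end{lemma}

\begin{proof}\hfill
\begin{enumerate}
\item Let $s := |T \cap U|$, $\alpha := |T \setminus U|$, and $\beta := |U
\setminus T|$. We may assume $\beta \geq 1$. The contents are $(\alpha+j,
\beta+s-j)$ for $0 \leq j \leq s$, and the multiplicities are $(\alpha + s
+ 6, \beta + s + 6)$. Differentiate $\alpha + s - 2$ times in $x_T$ and
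$\beta - 1$ times in $x_U$. By Lemma~\ref{Lreduce}(2), the result is a
positive multiple of
\[
q_{J,(8,\,s+7)}, \qquad J = \{ (0,3), (1,2), (2,1) \} = J(\{ [2], [3] \}).
\]
This is not stable by Theorem~\ref{Tthreshold}(2), because $(8-4)(s+7-5)
\geq 16$.

\item Apply Theorem~\ref{Tthreshold}(1) with all $k_i = 8$, noting that
$(9/16)^\ell \leq (9/16)^3 < 1/4$.

\item Let $T_\ell = \{ \ell, 1 \}$. Identifying the points $\ell$ and $1$
turns $\Cyc_\ell$ into $\T' := \Cyc_{\ell-1} \cup \{ \{1\} \}$, with
$T_\ell$ becoming $\{1\}$. Consider an assignment of $\Cyc_\ell$ that sends
at least one of $\ell, 1$ to $T_\ell$. Discard one such point, and let the
other play the role of the merged point. This yields an assignment of
$\T'$, and every assignment of $\T'$ arises in this way. Thus
$J(\Cyc_\ell)/T_\ell = J(\T')$, and $\partial_{x_{T_\ell}} Q_{\Cyc_\ell} =
8 Q_{\T'}$. Now use the preceding part.

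\item With the types in the given order, the multiplicities are $(9,8,8)$
and the contents are
\[
(3,1,0), \ (3,0,1), \ (2,2,0), \ (2,0,2), \ (2,1,1), \ (1,2,1), \ (1,1,2).
\]
Consequently
\begin{align*}
Q(x,1,1) = &\ 84 (8+8) x^3 + 36 (28+28+64) x^2 + 9 (224+224) x\\
= &\ 96 x (14 x^2 + 45 x + 42).
\end{align*}
The last factor has discriminant $2025 - 2352 < 0$. \qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tclassify}]
We show that $(1) \implies (2) \implies (3) \implies (4) \implies (1)$.
The first implication is trivial.

Suppose $\T$ is good. By Lemmas~\ref{Lprune}(1) and~\ref{Lbad}(1), two
types share at most one point, so $\Gamma(\T)$ has no cycle of length
four. Consider a component that is not a tree, and choose a shortest cycle
in it:
\[
i_1, T_1, i_2, T_2, \dots, i_\ell, T_\ell, \qquad \ell \geq 3.
\]
This cycle has no chord. Furthermore, no point off the cycle lies in two
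of the $T_j$, since such a point would produce a cycle of length at most
$\ell + 2 < 2\ell$. Hence in the good pattern $\{ T_1, \dots, T_\ell \}$,
we may prune any collection of points other than $i_1, \dots, i_\ell$.
Pruning all of them gives $\Cyc_\ell$, so $\ell = 3$ by
Lemma~\ref{Lbad}(3). If there were any such point, then pruning all but
one would contradict Lemma~\ref{Lbad}(4). Thus $T_1, T_2, T_3$ are the
two-element subsets of $\{ i_1, i_2, i_3 \}$.

If the component is larger than this hexagon, then a fourth type $U$
contains one of $i_1, i_2, i_3$, say $i_1$. It contains neither $i_2$ nor
$i_3$, since two types share at most one point. In the good pattern $\{
T_1, T_2, T_3, U \}$ we may therefore prune all points of $U \setminus \{
i_1 \}$. This contradicts Lemma~\ref{Lbad}(2), and proves $(2) \implies
(3)$.

Next assume~(3). The polynomial $f_\T$ is the product of the corresponding
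polynomials of the components, so we may suppose $\Gamma(\T)$ is
connected. If it is a hexagon, then
\[
f_\T(x,y,z) = \frac12 (x+y)(y+z)(z+x),
\]
which is stable. If it is a tree, then distinct assignments have distinct
contents; otherwise, as in the proof of Lemma~\ref{Ltrace}, their
symmetric difference would contain a cycle. Hence
\[
\sum_{\kappa \in J(\T)} \ \prod_{T \in \T} x_T^{\kappa_T} = \prod_{i \in
R(\T)} \ \sum_{T \ni i} x_T,
\]
and the right side is stable. Applying Theorem~\ref{Tfacts}(4) with
$\gamma_j = 1/j!$ in each variable gives~(4).

Now assume~(4). In view of Theorem~\ref{Tfacts}(2), it is enough to prove
(1) when $n_T \geq |T|$ for all $T$. In $f_\T$, replace each $x_T$ by the
sum of the $n_T$ variables in $\bz_T$. Then discard all monomials that are
not squarefree, i.e., apply Theorem~\ref{Tfacts}(4) with $(1,1,0,\dots,0)$
in each variable. These steps turn $x_T^j/j!$ into $e_j(\bz_T)$, so by
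\eqref{Ebasis} they turn $f_\T$ into $h_{\T[\bn]} \neq 0$. Thus
$h_{\T[\bn]}$ is stable, and (1) holds.

Lastly, the pattern $\{ 12, 123 \}$ violates~(3), yet its blowup with
multiplicities $(7,8)$ has the half-plane property by
Theorem~\ref{Tthreshold}(2). So $6$ cannot be lowered to $5$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Crank3}]\hfill
\begin{enumerate}
\item If $\T$ does not properly contain $\Cyc_3$, then $\Gamma(\T)$ is a
forest or a hexagon, and Theorem~\ref{Tclassify} applies. Otherwise use
Theorem~\ref{Tthreshold}(1) with $r=3$.

\item The types of the $n$ elements are independent and uniformly
distributed subsets of $[r]$. Except with exponentially small probability,
at least eight elements have type $\{1,2\}$ and at least nine have type
$\{1,2,3\}$. The restriction to such a set of $17$ elements fails the
half-plane property by Theorem~\ref{Tthreshold}(2), hence so does the
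whole matroid. \qedhere
\end{enumerate}
\end{proof}

\section{Zero-free sectors in rank three}\label{Ssector}

The proof of the remaining theorem uses the log-concavity of basis
generating polynomials, established by Anari--Oveis Gharan--Vinzant
\cite{AGV} and Br\"and\'en--Huh \cite{BH}. In the language of \cite{BH},
$h_M$ is Lorentzian, this property is preserved by non-negative linear
substitutions, and a bivariate Lorentzian polynomial has ultra log-concave
coefficients. We need only the following special case.

\begin{theorem}[\cite{AGV,BH}]\label{Tlorentz}
Let $M$ be a matroid of rank three on $E$, and let $\mathbf u, \mathbf v
\in \R_{>0}^E$. If $h_M(\mathbf u + t \mathbf v) = c_0 + c_1 t + c_2 t^2 +
c_3 t^3$, then
\begin{equation}\label{Eulc}
c_0, c_1, c_2, c_3 > 0, \qquad c_1^2 \geq 3 c_0 c_2, \qquad c_2^2 \geq 3
c_1 c_3.
\end{equation}
\end{theorem}

\begin{lemma}\label{Lcubic}
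If a real cubic $\sum_{j=0}^3 c_j t^j$ satisfies \eqref{Eulc}, then each
of its roots $t_0$ has $|\arg t_0| \geq 5\pi/6$.
\end{lemma}

\begin{proof}
Real roots are negative, so suppose $t_0$ is not real. The conditions
\eqref{Eulc} and the number $|\arg t_0|$ are unchanged if we rescale $t$
or the cubic by a positive constant, or reverse the order of the
coefficients. We may thus assume that $|t_0| = 1$ and that the cubic is
\[
(t + \tau)(t^2 + \gamma t + 1) = \tau + (1 + \gamma\tau) t + (\tau +
\gamma) t^2 + t^3,
\]
where $0 < \tau \leq 1$ and $\gamma = -2 \cos(\arg t_0)$. From $c_2 > 0$ we
get $\gamma > -1$, while $c_2^2 \geq 3c_1c_3$ becomes
\[
\gamma^2 - \gamma\tau + \tau^2 \geq 3.
\]
The left side is convex in $\tau$, so it is at most $\max(\gamma^2,
\gamma^2 - \gamma + 1)$. This maximum is less than $3$ when $-1 < \gamma <
\sqrt3$. Hence $\gamma \geq \sqrt3$, which is the assertion.
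\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tsector}]
Clearly $(1) \implies (2)$. To see that $(3) \implies (1)$, let $\bz \in
S_\theta^E$. As $E$ is finite, $\bz \in S_\varphi^E$ for some $0 < \varphi
< 5\pi/6$. The coordinates of $e^{i\varphi/2} \bz$ have arguments in
$(0,\varphi)$, so $e^{i\varphi/2} \bz = \mathbf u + e^{i\varphi} \mathbf v$
for some $\mathbf u, \mathbf v \in \R_{>0}^E$. By Theorem~\ref{Tlorentz}
and Lemma~\ref{Lcubic},
\[
e^{3i\varphi/2} h_M(\bz) = h_M(\mathbf u + e^{i\varphi} \mathbf v) \neq 0.
\]

It remains to show that (2) fails if $\theta > 5\pi/6$. Take $\T = \{ 12,
123 \}$. By \eqref{Equad},
\[
\lim_{k \to \infty} \frac{6}{k^3} \, q_{\T,(k,k)}(x,1) = 3x^2 + 3x + 1,
\]
and this limit has the roots $e^{\pm 5\pi i/6}/\sqrt3$. So for large $k$,
the polynomial $q_{\T,(k,k)}(x,1)$ has a root $x_0$ with $0 < \varphi :=
\arg x_0 < \theta$. Give the value $e^{-i\varphi/2} x_0$ to each element of
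type $12$, and $e^{-i\varphi/2}$ to each element of type $123$. This is a
zero of $h_{\T[(k,k)]}$ with all coordinates in $S_\theta$.
\end{proof}

We close with two questions that are not settled here.
\begin{enumerate}
\item What is the least number of elements in a counterexample to
Conjecture~\ref{Conj}? Among presentations with no element of type $123$
the answer is $13$. This follows from Corollary~\ref{Crank3}(1), since
three positive integers with sum at most $11$ satisfy $\prod_i (1 + 1/k_i)
\geq (14/11)^3 > 2$, by the convexity of $\log(1+1/k)$. We do not claim
that $13$ is minimal in general.

\item Is there an explicit criterion for the half-plane property in terms
of all seven multiplicities of a rank-three presentation? It would have to
specialize to both Theorem~\ref{Tthreshold}(2) and
Corollary~\ref{Crank3}(1).
\end{enumerate}

\end{document}
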